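\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title[Repulsive waveguides]{Optimal resolvent estimates on repulsive waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the resolvent of $H=-\Delta_x-\Delta_y+V$, with Dirichlet conditions, on a waveguide in $\R^n_x\times\R^m_y$, $n\ge3$, which is repulsive in $x$. We prove a Morrey--Campanato estimate that needs no regularity of the boundary and loses a factor $\lambda^{1/2}$ at energy $\lambda$. The loss is optimal; in particular, the uniform estimate stated by D'Ancona and Racke does not hold. For waveguides $|y|<a(|x|)$ of class $C^s$, flat outside a compact set and with $m\ge2$, we show that the optimal loss is $\lambda^{1/(s+1)}$ when $s=1$ or $s\ge3$. We also obtain smoothing and Strichartz estimates with the sharp number of derivatives.
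\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be an open subset of $\R^n_x\times\R^m_y$, with $n\ge3$ and $m\ge1$, and let
\[
 H=-\Delta+V(x,y),\qquad R(z)=(H-z)^{-1},\qquad z=\lambda+i\epsilon\notin\R,
\]
with Dirichlet boundary conditions. The model is the flat waveguide $\R^n\times\omega$, with $\omega$ bounded, where the variables separate. We are interested in waveguides that widen as $|x|$ grows.

\begin{definition}
The set $\Omega$ is \emph{repulsive} if $(\tau x,y)\in\Omega$ whenever $(x,y)\in\Omega$ and $\tau\ge1$. A potential $V\in L^1_{loc}(\Omega)$ is \emph{repulsive} if $0\le V(\tau x,y)\le V(x,y)$ for the same $(x,y)$ and $\tau$.
\end{definition}

For a Lipschitz boundary with exterior normal $\nu$ we have $x\cdot\nabla_x\mathbf 1_\Omega=-\nu\cdot(x,0)\,dS$, so the condition on $\Omega$ is the condition $\nu\cdot(x,0)\le0$ of D'Ancona and Racke \cite{DR}. The condition on $V$ is weaker than theirs, which is $V\ge0$ and $x\cdot\nabla_x(|x|V)\le0$. In terms of the norms
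\begin{gather*}
 \|f\|_X=\sup_{R>0}R^{-1/2}\|f\|_{L^2(|x|\le R)},\qquad
 \|f\|_{X_1}=\sup_{R>0}R^{-3/2}\|f\|_{L^2(|x|\le R)},\\
 \|f\|_{X^*}=\sum_{j\in\mathbb Z}2^{j/2}\|f\|_{L^2(2^{j-1}\le|x|\le2^j)},
\end{gather*}
their main result \cite[Theorem 2.1]{DR} states that $u=R(z)f$ satisfies
\begin{equation}\label{eq:DR}
 \|\nabla_xu\|_X^2+\|u\|_{X_1}^2+(|\lambda|+|\epsilon|)\|u\|_X^2\le5000n^2\|f\|_{X^*}^2 .
\end{equation}
This estimate needs to be corrected.

\begin{example}\label{ex:flat}
Let $\Omega=\R^n\times\omega$, $V=0$, and let $\phi_j(y)$ be the Dirichlet eigenfunctions of $\omega$, with eigenvalues $\lambda_j\to\infty$. Take $u=v(x)\phi_j(y)$ with a fixed $v\in C_c^\infty$, and $z=\lambda_j+i\epsilon$. As $\epsilon\to0$, \eqref{eq:DR} gives $\lambda_j\|v\|_X^2\le5000n^2\|\Delta v\|_{X^*}^2$, which is false for large $j$.
\end{example}

The proof in \cite{DR} omits the term $-\phi|\nabla_yu|^2$ when evaluating $\nabla u(2D^2\psi-\phi I)\nabla\overline u$. Since $\lambda\|u\|_X^2$ is then used to absorb the contribution of $\epsilon$, the bounds for the first two terms of \eqref{eq:DR} are affected as well. These two bounds are true in the flat case, and the question is what replaces them in general.

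The closest earlier results are due to Christiansen and Datchev and concern $n=1$. For repulsive domains in $\{x>0\}$ which are locally convex or $C^{1,1}$, they bound the weighted resolvent by $C(1+|z|^{1/2})$ \cite[Theorem 1]{CD2}; they also treat several ends under a flaring condition. In \cite{CD1} they obtain uniform bounds on certain manifolds with cylindrical ends. We now describe our results.

\subsection*{Resolvent estimate}
For all repulsive $\Omega$ and $V$, with no assumption on $\partial\Omega$, we prove
\begin{equation}\label{eq:intro}
 \|\nabla_xu\|_X^2+\|u\|_{X_1}^2+(\lambda^-+|\epsilon|)\|u\|_X^2
 \le C_n\bigl(\|f\|_{X^*}^2+\lambda^+\||x|f\|_{X^*}^2\bigr),
\end{equation}
where $\lambda^\pm=\max(\pm\lambda,0)$ (see Theorem \ref{th:res}). For every $n\ge3$ and $m\ge1$ there is a waveguide satisfying the assumptions of \cite{DR} on which each of the first two terms on the left reaches the size of the last term on the right (see Theorem \ref{th:slit}). Thus none of the three terms in \eqref{eq:DR} is uniformly bounded, and both the power of $\lambda$ and the weight in \eqref{eq:intro} are optimal.

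\subsection*{The role of regularity}
A \emph{profile} is a positive nondecreasing function $a$ on $[0,\infty)$ which is constant on $[0,1]$ and on $[2,\infty)$. Take $V=0$ and
\[
 \Omega_a=\{(x,y):|y|<a(|x|)\}.
\]
If $a\in C^s$, with $s=1$ or with any real $s\ge3$, then
\begin{equation}\label{eq:intros}
 \|\ip x^{-2}R(z)\ip x^{-2}\|_{L^2\to L^2}\lesssim(1+\lambda^+)^{\frac1{s+1}},\qquad \ip x=(1+|x|^2)^{1/2}
\end{equation}
(see Theorem \ref{th:smooth}; the case $s=1$ follows from \eqref{eq:intro}). Conversely, for $m\ge2$ and every $s\ge1$, any prescribed bound $o(\lambda^{1/(s+1)})$ fails for a generic $C^s$ profile (see Theorem \ref{th:gen}). For $C^\infty$ profiles the uniform bound therefore holds up to an arbitrarily small power of $\lambda$, and this power cannot be replaced by a logarithm. We do not prove \eqref{eq:intros} for $1<s<3$, nor the converse for $m=1$.

\subsection*{Smoothing and Strichartz estimates}
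We obtain smoothing estimates for the Schr\"odinger and wave flows, and we show that the spectrum of $H$ is purely absolutely continuous. When $\Omega$ is flat for large $|x|$ and $V$ decays, we prove
\[
 \|e^{itH}f\|_{L^p_tL^q_xL^2_y}\lesssim\|(1+H)^{\frac1{2p}}f\|_{L^2}
\]
for all admissible couples $(p,q)$ (see Theorems \ref{th:smoo} and \ref{th:str}). The loss of $1/p$ derivatives is sharp (see Remark \ref{rem:sharp}).

\section{A resolvent estimate}\label{sec:res}

We write $\|\cdot\|$ and $\ip{\cdot,\cdot}$ for the $L^2$ norm and product, and we extend functions by zero outside $\Omega$. The operator $H$ is defined by the form $q(u)=\int|\nabla u|^2+V|u|^2$ on $H^1_0(\Omega)\cap L^2(V\,dxdy)$. A dyadic decomposition gives
\begin{equation}\label{eq:dual}
 \int|fu|\lesssim\|f\|_{X^*}\|u\|_X,\qquad \int|x|^{-1}|fu|\lesssim\|f\|_{X^*}\|u\|_{X_1}.
\end{equation}

We use Morawetz multipliers \cite{Mo} in the Morrey--Campanato setting of \cite{PV}. For $R>0$ set
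\[
 \psi=(R^2+|x|^2)^{1/2},\qquad A=\nabla\psi\cdot\nabla_x+\tfrac12\Delta\psi,
\]
\[
 M_R(u)=\int2D^2\psi(\nabla_xu,\nabla_x\overline u)-\tfrac12\Delta^2\psi\,|u|^2 .
\]
We have $|\nabla\psi|\le1$, $0\le\Delta\psi\le n/|x|$, $D^2\psi\ge R^2\psi^{-3}$ and
\[
 -\Delta^2\psi=(n-1)(n-3)\psi^{-3}+6(n-3)R^2\psi^{-5}+15R^4\psi^{-7}.
\]
Hence
\begin{equation}\label{eq:coer}
 M_R(u)\gtrsim\int_{|x|<3R}R^{-1}|\nabla_xu|^2+R^{-3}|u|^2 .
\end{equation}
Note also that $\ip{Au,u}$ is purely imaginary, with modulus at most $\|u\|\|\nabla_xu\|$. To avoid boundary integrals we differentiate the form along a flow, in the spirit of Weidmann's proof of the virial theorem \cite{We}.

\begin{lemma}\label{lem:mor}
If $\Omega$ and $V$ are repulsive, then $M_R(u)\le2\Re\ip{Hu,Au}$ for all $u\in D(H)$.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of $\nabla\psi$ and $U_tu=(\det D\Phi_{-t})^{1/2}u(\Phi_{-t}x,y)$. Then $(U_tu-u)/t\to-Au$ in $L^2$ as $t\to0$. For $t\ge0$ the flow moves each point outwards along its ray. So $U_t$ maps $H^1_0(\Omega)$ into itself, preserves $\|\nabla_yu\|$, and does not increase $\int V|u|^2$. Since $q(U_tu-u)\ge0$,
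\[
 \|\nabla_xU_tu\|^2-\|\nabla_xu\|^2\ge q(U_tu)-q(u)\ge2\Re\ip{Hu,U_tu-u}.
\]
By a change of variables,
\[
 \|\nabla_xU_tu\|^2=\int\bigl|(D\Phi_t)^{-T}\bigl(\nabla_xu-\tfrac12u\nabla\log\det D\Phi_t\bigr)\bigr|^2,
\]
and the derivative of this at $t=0$ is $-M_R(u)$. Divide by $t$ and let $t\downarrow0$.
\end{proof}

\begin{theorem}\label{th:res}
Let $n\ge3$, $m\ge1$, and let $\Omega$ and $V$ be repulsive. For $f\in L^2(\Omega)$ and $z=\lambda+i\epsilon\notin\R$, the function $u=R(z)f$ satisfies
\begin{equation}\label{eq:res}
 \|\nabla_xu\|_X^2+\|u\|_{X_1}^2+(\lambda^-+|\epsilon|)\|u\|_X^2
 \le C_n\bigl(\|f\|_{X^*}^2+\sqrt{\lambda^+}\,|\Im\ip{f,u}|\bigr).
\end{equation}
Moreover \eqref{eq:intro} holds, and the spectrum of $H$ is purely absolutely continuous.
\end{theorem}

\begin{proof}
Let $F=\|f\|_{X^*}$ and $N=\|\nabla_xu\|_X+\|u\|_{X_1}$. Then $N$ is finite, by Lemma \ref{lem:mor}, \eqref{eq:coer} and Hardy's inequality. Pair the equation with $\chi(x/R)u$, where $\chi\ge0$ is a cutoff equal to $1$ on the unit ball, and take real and imaginary parts. Using \eqref{eq:dual}, we get
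\begin{equation}\label{eq:eps}
 (\lambda^-+|\epsilon|)\|u\|_X^2\lesssim(F+N)N .
\end{equation}
Pairing with $u$ gives $|\epsilon|\|u\|^2=|\Im\ip{f,u}|$ and $\|\nabla u\|^2\le\lambda^+\|u\|^2+|\ip{f,u}|$. Hence, as in \cite{CD2},
\begin{equation}\label{eq:flux}
 |\epsilon|\|u\|\|\nabla u\|\le\sqrt{\lambda^+}\,|\Im\ip{f,u}|+|\epsilon|^{1/2}|\ip{f,u}| .
\end{equation}
Now insert $Hu=zu+f$ in Lemma \ref{lem:mor} and take the supremum over $R$. By \eqref{eq:dual}, \eqref{eq:eps} and \eqref{eq:flux},
\[
 N^2\lesssim FN+\sqrt{\lambda^+}\,|\Im\ip{f,u}|+F\bigl((F+N)N\bigr)^{1/2}.
\]
Young's inequality and \eqref{eq:eps} give \eqref{eq:res}. Since $|\ip{f,u}|\lesssim\||x|f\|_{X^*}N$, estimate \eqref{eq:intro} follows. Finally, for $f\in C_c^\infty(\Omega)$ the function $\ip{R(z)f,f}$ is locally bounded up to the real axis, so the spectral measure of $f$ is absolutely continuous.
\end{proof}

\section{Smoothing and Strichartz estimates}

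We measure smoothing in the norm
\[
 \|w\|_{\mathcal X}^2=\sup_{R>0}\int_\R\int_{|x|<R}\bigl(R^{-1}|\nabla_xw|^2+R^{-3}|w|^2\bigr)\,dxdydt .
\]

\begin{theorem}\label{th:smoo}
If $\Omega$ and $V$ are repulsive and $\mu\ge0$, then
\[
 \|e^{itH}f\|_{\mathcal X}\le C_n\|H^{1/4}f\|,\qquad
 \|e^{it\sqrt{H+\mu^2}}f\|_{\mathcal X}\le C_n\|(H+\mu^2)^{1/2}f\| .
\]
\end{theorem}

\begin{proof}
For $w=e^{-itH}f$ with $f\in D(H^2)$ we have $\frac d{dt}\ip{Aw,w}=2i\Re\ip{Hw,Aw}$. By Lemma \ref{lem:mor},
\begin{equation}\label{eq:time}
 \int_\R M_R(w)\,dt\le2\|f\|\|H^{1/2}f\| .
\end{equation}
Apply this to the dyadic spectral pieces of $f$. The corresponding solutions have disjoint time frequencies, so Plancherel's theorem in $t$ gives the first estimate. For the wave flow use $\frac d{dt}\Re\ip{w_t,Aw}=-\Re\ip{Hw,Aw}$ and $\|Aw\|\lesssim\|\nabla_xw\|$.
\end{proof}

\begin{theorem}\label{th:str}
Let $\Omega$ and $V$ be repulsive. Assume that for $|x|>M$ the set $\Omega$ coincides with a flat waveguide and $V\lesssim|x|^{-\sigma}$, with $\sigma>5/2$. Then
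\[
 \|e^{itH}f\|_{L^p_tL^q_xL^2_y}\lesssim\|(1+H)^{\frac1{2p}}f\|,\qquad \frac2p+\frac nq=\frac n2,\quad 2\le p\le\infty .
\]
\end{theorem}

\begin{proof}
By interpolation we may take $p=2$. As in \cite{DR}, split $w=e^{itH}f$ with a cutoff $\chi(x)$ equal to $1$ for $|x|\le M+1$. The term $\chi w$ is bounded by Minkowski's inequality, Sobolev embedding in $x$ and Theorem \ref{th:smoo}. The term $(1-\chi)w$ solves the Schr\"odinger equation on the flat waveguide, with sources $[\Delta,\chi]w$ and $(1-\chi)Vw$. By H\"older's inequality their $L^2_tL^{q'}_xL^2_y$ norms are $O(\|w\|_{\mathcal X})$. Apply the endpoint estimate of \cite{KT} to each transverse mode, and sum by Minkowski's inequality, using $q'\le2\le q$.
\end{proof}

\section{Optimality of the estimates}\label{sec:opt}

From now on $V=0$. We write $r=|x|$ and $c_n=(n-1)(n-3)/4$, and we fix a small $\delta_0=\delta_0(n)>0$.

\begin{definition}
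A \emph{$(\lambda,T)$-trapped state at scale $R$} is a function $f\in C_c^\infty(\Omega\cap\{r<2R\})$ such that
\begin{equation}\label{eq:state}
 \|f\|=1,\qquad\|\nabla f\|^2<2\lambda,\qquad\|\nabla_xf\|^2<\lambda^{1/2}/R,
\end{equation}
and $\|e^{it(\lambda-H)}f-f\|<\delta_0$ for $|t|\le T$.
\end{definition}

By the group law, $\|e^{it(\lambda-H)}f-f\|\le\delta_0(1+|t|/T)$ for all $t$. Hence
\[
 u=R(\lambda+i/T)f=i\int_0^\infty e^{-t/T}e^{it(\lambda-H)}f\,dt
\]
satisfies $\|u-iTf\|\le2\delta_0T$. Poincar\'e's inequality in $x$ gives $\|u\|_{L^2(r<2R)}\lesssim R\|\nabla_xu\|_{L^2(r<3R)}+\|u\|_{L^2(2R<r<3R)}$. So, for small $\delta_0$,
\begin{equation}\label{eq:lower}
 \|u\|_{L^2(r<2R)}\gtrsim T,\qquad R\|\nabla_xu\|_{L^2(r<3R)}\gtrsim T .
\end{equation}

To produce trapped states we use the quantity
\[
 \tn w_g^2=\int_{r<3}\bigl(|w|^2+|\nabla_xw|^2\bigr)+\int g(r)|\nabla_yw|^2+\int_{\partial\Omega}g(r)|\partial_\nu w|^2 .
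\]
For $g=0$ it is controlled by Lemma \ref{lem:mor} on any repulsive set. On $\Omega_a$ we can add a multiplier in $y$, as in the flaring argument of \cite{CD2}.

\begin{lemma}\label{lem:g}
Let $a$ be a $C^3$ profile. There is $\delta>0$, depending only on $n$, $m$ and $\|a\|_{C^1}$, with the following property. Let $g\in C^2$ satisfy $0\le g\le\delta a'$ and $|g''|\le\delta$, and set $Z=(x/\ip x,g(r)y)$ and $A_g=Z\cdot\nabla+\frac12\operatorname{div}Z$. Then on $\Omega_a$
\[
 \tn w_g^2\lesssim\Re\ip{Hw,A_gw},\qquad w\in D(H).
\]
\end{lemma}

\begin{proof}
Here $D(H)\subset H^2$, and integration by parts gives
\begin{multline*}
 2\Re\ip{Hw,A_gw}=M_1(w)-\int_{\partial\Omega}Z\cdot\nu\,|\partial_\nu w|^2\\
 +\int2g|\nabla_yw|^2+2g'\Re(\partial_rw\;y\cdot\nabla_y\overline w)-\frac m2\Delta g\,|w|^2 .
\end{multline*}
We have $-Z\cdot\nu=(a'r/\ip r-ga)/\ip{a'}\gtrsim g$. Since $g'^2\le2\delta g$ and $g$ is supported in $[1,2]$, the last two terms are absorbed.
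\end{proof}

\begin{lemma}\label{lem:quasi}
Let $\Omega$ be repulsive and $g=0$, or let $\Omega=\Omega_a$ and $g$ be as in Lemma \ref{lem:g}. Assume that $u\in L^2$ satisfies
\begin{equation}\label{eq:quasi}
 |\ip{(H-\lambda)w,u}|\le\varepsilon\tn w_g,\qquad w\in D(H).
\end{equation}
Let $f\in C_c^\infty(\Omega\cap\{r<2\})$ satisfy \eqref{eq:state} with $R=1$, and $\|f-u\|\le\delta_0^2/8$. Then $f$ is a $(\lambda,c\,\varepsilon^{-2}\lambda^{-1/2})$-trapped state.
\end{lemma}

\begin{proof}
Let $w=e^{it(\lambda-H)}f$. As in \eqref{eq:time}, $\int\tn w_g^2dt\lesssim\lambda^{1/2}$. Moreover $|\frac d{dt}\ip{w,u}|\le\varepsilon\tn w_g$. Hence
\[
 \|w-f\|^2=2\Re\ip{f-w,f}\le4\|f-u\|+C\varepsilon\lambda^{1/4}|t|^{1/2}.\qedhere
\]
\end{proof}

\subsection*{Thin layers}
The first example uses the classical fact that a mode close to its threshold is almost totally reflected at an open end \cite{Va}.

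\begin{theorem}\label{th:slit}
Let $n\ge3$, $m\ge1$ and $1\le R_1\le R_2\le\cdots$. There is a repulsive domain, bounded in $y$, which has $(\lambda_j,cR_j^3\lambda_j^{1/2})$-trapped states $f_j$ at scale $R_j$ for all large $j$, with $\lambda_j\to\infty$. Consequently, for some $z_j$ with $\Re z_j=\lambda_j$,
\[
 \min\bigl(\|\nabla_xR(z_j)f_j\|_X,\ \|R(z_j)f_j\|_{X_1}\bigr)\gtrsim\lambda_j^{1/2}\||x|f_j\|_{X^*}.
\]
The boundary is locally Lipschitz if $R_j\to\infty$. The domain is flat for large $|x|$ if the $R_j$ are bounded.
\end{theorem}

\begin{proof}
We take $m=1$. For $m>1$, multiply the domain by $(0,\pi)^{m-1}$ and the functions by its ground state. Let $K_j=2^j$ and $y_j=\sum_{1\le i<j}3\pi/K_i$. Let $\Omega$ be the union of $\{-1<y<0\}$ and of the sets
\begin{gather*}
 \{r>R_j,\ \pi<K_j(y-y_j)<2\pi\},\qquad\{r>2R_j,\ \pi<K_j(y-y_j)<\tfrac52\pi\},\\
 \{r>3R_j,\ -1<y<y_{j+1}\}.
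\end{gather*}
The geometric claims are clear. Fix $j$, rescale so that $R_j$ becomes $1$, and translate in $y$. With $K=K_jR_j$, $t=K(r-2)$ and $Y=Ky$, the $j$-th layer is $0<Y<\pi$ for $1<r\le2$, and $0<Y<\frac32\pi$ for $2<r<3$.

Let $B_-$ and $B_+$ be the operator $(-\partial_Y^2-1)^{1/2}$ with Dirichlet conditions on $(0,\pi)$ and on $(0,\frac32\pi)$ respectively. The only negative eigenvalue under the root is $-5/9$, for $B_+$, and we choose the root $-i\sqrt5/3$. Consider the form of $B_++B_-$ on the functions in $H^{1/2}(\R)$ supported in $[0,\pi]$. Its real part minus its imaginary part is coercive. By the Lax--Milgram lemma there is such a function $p$ with $(B_++B_-)p=-\sin Y$ on $(0,\pi)$. Then $W=e^{-|t|B_\pm}p$, for $\pm t>0$, is bounded in $L^2_Y$ and solves
\[
 (-\Delta_{t,Y}-1)W=-\delta(t)\sin Y
\]
with Dirichlet conditions.

Let $v$ be the first Dirichlet eigenfunction of $-\partial_r^2+c_nr^{-2}$ on $(1,2)$, with eigenvalue $\kappa$ and $v'(2)=1$, extended by zero. Let $\chi\in C_c^\infty(1,3)$ equal $1$ near $2$, and set
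\[
 U=K^{1/2}v\sin Y+K^{-1/2}\chi W,\qquad\lambda=K^2+\kappa .
\]
The Dirac masses at $r=2$ cancel, so
\[
 (-\Delta_{r,y}+c_nr^{-2}-\lambda)U=K^{-1/2}\bigl[(c_nr^{-2}-\kappa)\chi W+\chi''W-2\partial_r(\chi'W)\bigr].
\]
We have $\|K^{-1/2}W\|_{L^2_y}\lesssim K^{-1}$. Hence $u=r^{-(n-1)/2}U$, normalized, satisfies \eqref{eq:quasi} with $g=0$ and $\varepsilon\lesssim K^{-1}$. Take for $f$ a smooth approximation of the first term of $u$. Lemma \ref{lem:quasi} gives $T\gtrsim K$. Scaling back multiplies $T$ by $R_j^2$, and \eqref{eq:lower} gives the last claim.
\end{proof}

\subsection*{Corrugated walls}
Let $\mathcal P_0$ be the set of profiles with $a'\in C_c^\infty(1,2)$, and let $\mathcal P^s$ be its closure among the profiles of class $C^s$.

\begin{theorem}\label{th:gen}
Let $n\ge3$, $m\ge2$ and $1\le s\le\infty$. Let $\varpi(\lambda)>0$ be $o(\lambda^{1/(s+1)})$ as $\lambda\to\infty$; if $s=\infty$, assume instead that it is $o(\lambda^\delta)$ for all $\delta>0$. For all $a$ in a dense $G_\delta$ subset of $\mathcal P^s$, the waveguide $\Omega_a$ has $(\lambda_j,T_j)$-trapped states at scale $1$ with
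\[
 \lambda_j\to\infty,\qquad T_j/\varpi(\lambda_j)\to\infty .
\]
In particular $\|\mathbf 1_{r<2}R(z)\mathbf 1_{r<2}\|$ is not $O(\varpi(\Re z))$.
\end{theorem}

The set of profiles having a trapped state with $\lambda>j$ and $T>j\varpi(\lambda)$ is open. Indeed, after the substitution $y\mapsto y/a$ the form of $H$ depends continuously on $a\in C^1$, and so does $e^{itH}f$, locally uniformly in $t$. By Baire's theorem it remains to prove the following density statement.

\begin{proposition}\label{pr:bragg}
Let $m\ge2$, $1\le s<\infty$, $a_1\in\mathcal P_0$, and let $\mathcal U$ be a $C^s$ neighbourhood of $a_1$. There is $c>0$ such that, for arbitrarily large $\lambda$, some $a\in\mathcal P_0\cap\mathcal U$ has a $(\lambda,c\lambda^{1/(s+1)})$-trapped state at scale $1$.
\end{proposition}

The idea is to follow a whispering gallery mode whose longitudinal frequency $k$ grows as the waveguide widens. Normally its amplitude decays like $k^{-1/2}$. If the wall rises mostly near the zeros of the mode, the amplitude decays like $k^{-1}$, and very little flux escapes.

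\begin{proof}
After a dilation, which changes only the radii $1,2,3$, we may assume that $a_1=1$ on $[0,1+3\ell]$ for some $\ell>0$. Let $\rho=|y|$ and let $Y_N$ be a spherical harmonic in $y$ of large degree $N$. On functions $u=r^{-(n-1)/2}\rho^{-(m-1)/2}Y_N\,U(r,\rho)$, the operator $-\Delta$ acts as
\[
 P=-\partial_r^2-\partial_\rho^2+c_nr^{-2}+K^2\rho^{-2},\qquad K^2=\bigl(N+\tfrac{m-2}2\bigr)^2-\tfrac14 .
\]

\step{Step 1: transverse functions.}
Let $\cT=-\partial_\xi^2+K^2(1-\xi)^{-2}$ on $(0,1)$. Let $\lambda$ be its first Dirichlet eigenvalue and $\phi>0$ the normalized eigenfunction. A test function of width $K^{-2/3}$ shows that $0\le\lambda-K^2\lesssim K^{4/3}$. Put $X=K^{2/3}\xi$ and $\gamma=\phi'(0)$. By homogeneity, $(\cT-\lambda)((1-\xi)\phi')=-2\lambda\phi$, and pairing with $\phi$ gives $\gamma^2=2\lambda$.

For $\omega>0$ the operator $\mathcal G=\omega(\cT-\lambda+\omega)^{-1}$ is a contraction on $L^2$. It is also bounded in the norm $\sup e^X|\cdot|$, uniformly in $K$ and $\omega$. Indeed,
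\[
 (\cT-\lambda+\omega)e^{-X}\ge\bigl(\omega+K^{4/3}(2X-C_0)\bigr)e^{-X}.
\]
If $\omega\ge2C_0K^{4/3}$, the maximum principle applies on $(0,1)$. Otherwise it applies on $X\ge C_0$. On $X\le C_0+1$ the equation in the variable $X$ then has bounded coefficients, so the $L^2$ bound implies a pointwise one.

The same argument gives $\phi\lesssim K^{1/3}e^{-X}$. Then $|\phi'|\lesssim Ke^{-X}$, by the equation for $X\le C_0+1$ and by convexity beyond. Define $\Psi(\xi,\omega)=(1-\mathcal G)\bigl((1-\xi)\phi'/\gamma\bigr)$, with $\mathcal G=0$ for $\omega=0$. Then
\begin{equation}\label{eq:Psi}
 (\cT-\lambda+\omega)\Psi=-\gamma\phi,\qquad\Psi(0,\omega)=1 .
\end{equation}
From $\omega\partial_\omega\mathcal G=\mathcal G-\mathcal G^2$ and the equation we get, for $i,j\le2$ and $\xi\le1/2$,
\begin{equation}\label{eq:Psib}
 |\partial_\xi^j(\omega\partial_\omega)^i\Psi|\lesssim(K^{4/3}+\omega)^{j/2}e^{-X/2}.
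\end{equation}

\step{Step 2: scales.}
Let $D$ be a large constant; $K$ will be large depending on $D$. Put $L=\log_2K$ and $L_*=2L/(s+1)$. For $D\le\tau\le L-D$ define $d=d(\tau)$ by
\[
 d^{-1}=\tau^{-2}+(L-\tau)^{-2}+\bigl(D^2+(L_*-\tau)^2\bigr)^{-1}.
\]
Let $\tau(t)$ solve $\tau'=d$, $\tau(1+\ell)=D$. It reaches $L-D$ within an interval of length at most $6/D<\ell$, and we work on this interval. Set
\[
 \theta=4^\tau K^{-2},\qquad\eta=2^{-\tau}+2^\tau K^{-1}+K^{-1/3}.
\]
We have $d\ge D^2/3$ and $\eta\le3\cdot2^{-\sqrt d/3}$. So for each $C$ the quantity $d^C\eta$ tends to $0$ as $D\to\infty$, uniformly in $t$ and $K$.

For a function $F$ of $t$, or of $t$ and an angle $\varphi$, we write $F\preceq G$ if $|\partial_t^i\partial_\varphi^jF|\le d^{C_{ij}}G$ for all $i,j$, with $C_{ij}$ independent of $D$ and $K$. For instance $d^{\pm1}\preceq1$ and $\theta\preceq\theta$.

\step{Step 3: coordinates.}
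Define $b=(1-\theta)^{-1/2}$, $\sigma=(1+b'^2)^{1/2}$ and
\[
 \mu^3=b^{-3}\sigma^{-1}-\theta b''\sigma^{-3},\qquad
 k^2=\sigma^2\bigl[4^\tau+(1-\mu^2)(\lambda-K^2)-2^\tau d^2\bigr].
\]
Then $b-1$, $\sigma-1$ and $\mu-1$ are $\preceq\theta$, and $2^{-\tau}k-1\preceq\eta$. In particular $k'/k=d\log2+O(d^C\eta)$. We use normal coordinates along the curve $\rho=b(r)$:
\[
 r=t+\zeta b'/\sigma,\qquad\rho=b-\zeta/\sigma,\qquad\xi=\mu\zeta\in[0,\tfrac12].
\]
The metric is $J^2dt^2+d\zeta^2$ with $J=\sigma+\zeta b''/\sigma^2$. With $\partial_t$ taken at fixed $\zeta$,
\begin{equation}\label{eq:P}
 P-\lambda=-J^{-2}(\partial_t^2+k^2)+\mu^2(\cT-\lambda)+c_nt^{-2}-2^\tau d^2+\mathcal E,
\end{equation}
where
\begin{align*}
 \mathcal E&=J^{-3}J_t\partial_t-J^{-1}J_\zeta\partial_\zeta+c_n(r^{-2}-t^{-2})+W,\\
 W&=K^2\rho^{-2}+k^2J^{-2}-\lambda+2^\tau d^2-\mu^2\bigl(K^2(1-\xi)^{-2}-\lambda\bigr).
\end{align*}
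By the choice of $k$ and $\mu$, at $\zeta=0$ we have $W=0$ and $W_\zeta=2b''\sigma^{-3}(4^\tau-k^2\sigma^{-2})\preceq\theta K^{4/3}$. Everywhere $|W_{\zeta\zeta}|\le d^C\theta K^2$. Thus $|W|\le d^C\theta K^{2/3}(1+X)^2$. The other coefficients of $\mathcal E$ are $O(d^C\theta)$.

\step{Step 4: the longitudinal wave.}
As in the construction of von Neumann and Wigner \cite{NW}, we choose the solution first and the potential afterwards. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\chi_*=\chi(\tau-D-5)\chi(L_*-D-5-\tau)$, $\varrho=1-1/d$, and
\[
 S(t,\varphi)=2\chi_*\frac{k'}k\sum_{j\ge1}\frac{\varrho^j}j\sin2j\varphi,\qquad\kappa=\chi_*\varrho\frac{k'}k .
\]
The Poisson kernel $1+2\sum\varrho^j\cos2j\varphi$ is at least $1/(2d)$, so
\begin{equation}\label{eq:poisson}
 \tfrac12S_\varphi\ge-\bigl(1-\tfrac1{2d}\bigr)k'/k,\qquad|S|\lesssim d .
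\end{equation}
The function $S\sin\varphi-\kappa\cos\varphi$ is a series in $\cos l\varphi$ with $l\ge3$ odd. Hence there is a series $G\preceq1$ in $\cos l\varphi$, $l$ odd, with
\[
 -G_{\varphi\varphi}-G=S\sin\varphi-\kappa\cos\varphi,\qquad G(t,0)=0 .
\]
Let $\alpha>0$ solve $(\alpha^2k)'=-\kappa\alpha^2k$, with $\alpha^2k=1$ initially. Let $\varphi(t)$ be a primitive of $k$, to be fixed in Step 7. Set
\[
 \Phi=\sin\varphi+k^{-1}G,\qquad v(t)=\alpha(t)\Phi(t,\varphi(t)).
\]
Differentiating, we find
\begin{equation}\label{eq:v}
 -v''=(k^2+kS+S_1)v,\qquad
 S_1=\frac{\kappa G_\varphi-2k\Phi_{t\varphi}-\alpha^{-1}(\alpha\Phi)_{tt}-SG}{\Phi}.
\end{equation}
The numerator vanishes for $\varphi\in\pi\mathbb Z$, and $\Phi/\sin\varphi-1\preceq\eta$. So $S_1$ is smooth and $\pi$-periodic in $\varphi$, and $S_1\preceq1$.

Finally, $(\log\alpha^2k^2)'=(1-\chi_*\varrho)k'/k$. This is bounded where $\chi_*=1$, and at most $k'/k$ elsewhere. Therefore
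\begin{equation}\label{eq:energy}
 \alpha\le k^{-1/2},\qquad\alpha^2k^2\le C_D2^{L-L_*}=C_DK^{1-\frac2{s+1}} .
\end{equation}

\step{Step 5: the wall.}
The wall is the curve $\xi=e(t,\varphi(t))$, where
\begin{equation}\label{eq:wall}
 \mu^2\gamma^2e=2^\tau d^2-\sigma^{-2}(kS+S_1)-c_nt^{-2}.
\end{equation}
Note that $0<e\preceq kK^{-2}$. Along the wall $dr/dt=1+O(d^C\theta)$, and by \eqref{eq:poisson}
\[
 \frac{d\rho}{dt}=\theta\bigl(d\log2+\tfrac12S_\varphi+O(d^C\eta)\bigr)\ge\frac\theta4 .
\]
So the wall is the graph of an increasing function $\hat a(r)$.

Where $\tau\ge L_*-D-5$, the function $e$ does not depend on $\varphi$, and all derivatives of $\hat a-1$ are $O(d^C\theta)$. Where $\tau\le L_*-D$, we have for $j\ge1$
\[
 |\hat a^{(j)}|\le d^{C_j}\theta\,2^{(j-1)\tau}=d^{C_j}2^{-(s+1)(L_*-\tau)}2^{(j-s)\tau}\le d^{C_j}2^{-\sqrt d}\,2^{(j-s)\tau}.
\]
Use this with $j=\lfloor s\rfloor+1$ at distances below $2^{-\tau}$, and with $j=\lfloor s\rfloor$ at larger distances. It follows that $\|\hat a-1\|_{C^s}\to0$ as $D\to\infty$, uniformly in $K$.

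Let $\chi_j(r)=\chi(\tau(r)-D-j)\chi(L-D-j-\tau(r))$, extended by zero. Let $\tilde a$ be the primitive of $\chi_1\hat a'$ that equals $\hat a$ where $\chi_1=1$. Set
\[
 a=a_1+\tilde a-1,\qquad g=\delta\chi_2\theta(r)/8 .
\]
We now fix $D$ so large that $a\in\mathcal P_0\cap\mathcal U$ and Lemma \ref{lem:g} applies.

\step{Step 6: the quasimode along the wall.}
Expand $h=-\gamma e\,\alpha\Phi=\sum_lh_l(t)e^{il\varphi}$. Only odd $l$ occur, and $h_l\preceq|l|^{-M}\alpha k/K$ for each $M$. Define
\[
 U_1=v\,\phi(\xi)+\sum_lh_le^{il\varphi(t)}\Psi(\xi,\omega_l),\qquad\omega_l=\frac{(l^2-1)k^2}{\sigma^2\mu^2}\ge0 .
\]
We cut $U_1$ off in $\frac14\le\xi\le\frac12$, at the cost of errors $O(K^{-\infty})$.

Apply \eqref{eq:P} to $U_1$. To get the leading part, replace $J$ by $\sigma$ and drop $\mathcal E$. In the first term let $\partial_t^2$ act on $v$ only. In the sum replace $\partial_t^2$ by $-l^2k^2$ and drop $c_nt^{-2}-2^\tau d^2$. By \eqref{eq:Psi}, \eqref{eq:v} and \eqref{eq:wall}, the leading part is
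\[
 -\mu^2\gamma^2ev\phi-\mu^2\gamma h\phi=0 .
\]

We estimate the omitted terms in $L^2_\zeta$, up to factors $d^C$. Put $\Lambda=k+K^{2/3}\lesssim\eta K$. The terms coming from $v\phi$ are $O(\alpha\theta\Lambda)$. The sum has size $\alpha kK^{-4/3}$. By \eqref{eq:Psib}, a $t$-derivative which does not fall on $e^{il\varphi}$ costs a factor $1+\theta\Lambda K^{-2/3}\lesssim k$. So the omitted terms multiply the size of the sum by at most
\[
 k(1+\theta\Lambda K^{-2/3})+\theta k^2K^{-2/3}+\theta\Lambda\lesssim\eta kK^{1/3}.
\]
On the wall we have $\gamma ev+h=0$, and Taylor's formula leaves $O(\alpha K\Lambda e^2)$. Summing up,
\begin{equation}\label{eq:err}
 \|(P-\lambda)U_1\|_{L^2_\zeta}\le d^C\eta\,\frac{\alpha k^2}K,\qquad
 |U_1|\le d^C\eta\,\alpha\theta\quad\text{on the wall}.
\end{equation}

\step{Step 7: conclusion.}
Constants may now depend on $D$. Consider the region from $r=0$ up to $\tau=D+5$. There $a$ does not depend on the choice of the primitive $\varphi$, and $a-1=O(K^{-2})$ in $C^2$. Let $v_0$ be a real solution, regular at $r=0$, of
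\[
 -v_0''+(c_nr^{-2}+\lambda a^{-2}-\lambda)v_0=0 .
\]
Then $U_0=v_0(r)\phi(1-\rho/a)$ vanishes on the wall, and $\|(P-\lambda)U_0\|\lesssim K^{-4/3}$ in this region.

For $D+2\le\tau\le D+5$, \eqref{eq:wall} gives $\lambda-\lambda a^{-2}-c_nr^{-2}=k^2+S_1+O(K^{-2})$, and $v=k^{-1/2}\sin\varphi$. Choose the primitive $\varphi$ and the normalization of $v_0$ so that $v$ and $v_0$ have the same Cauchy data at $\tau=D+3$. Then $U_0-U_1$ and $\partial_r(U_0-U_1)$ are $O(K^{-4/3})$ in $L^2$ for $D+3\le\tau\le D+4$. Set
\[
 U=\bigl(1-\chi(\tau(r)-D-3)\bigr)U_0+\chi_3U_1,
\]
where $\tau(r)=D$ for $r<1+\ell$.

Let $u$ be the corresponding function on $\Omega_a$. The component $w_N$ of a function $w$ along $Y_N$ satisfies $K^2\int g|w_N|^2\lesssim\int g|\nabla_yw|^2$. So Green's formula gives \eqref{eq:quasi} with
\[
 \varepsilon\lesssim\|(1+K^2g)^{-1/2}(P-\lambda)U\|+\|g^{-1/2}U\|_{L^2(\mathrm{wall})}.
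\]
On the support of $\chi_3$ we have $g\simeq\theta\simeq k^2/K^2$. Hence the errors \eqref{eq:err} contribute $O(\sup\alpha k/K)$. At the outer end $k\simeq K$ and $[\partial_r^2,\chi_3]U_1=O(\alpha k)$, which contributes the same. The inner region contributes $O(K^{-4/3})$. By \eqref{eq:energy},
\[
 \varepsilon^{-2}\lambda^{-1/2}\gtrsim K^{\frac2{s+1}}\simeq\lambda^{\frac1{s+1}} .
\]

It remains to choose $f$. Let $\tilde v$ be $v_0$ glued to $v$ and cut off in $L/10-1\le\tau\le L/10$. Put $F=\tilde v(r)\phi(1-\rho/a(0))$ for $\rho<a(0)$. For $\tau\le L/10$ we have $|r-t|+|\xi-1+\rho/a(0)|\lesssim K^{-3/2}$, and for $\tau\ge L/10-1$ we have $\alpha\lesssim K^{-1/20}$. So $\|U-F\|\to0$ as $K\to\infty$, while $\|F\|\simeq1$. For the function $f$ corresponding to $F$,
\[
 \|\nabla_xf\|\lesssim K^{1/10},\qquad\|\nabla_yf\|^2=\lambda a(0)^{-2}\|f\|^2 .
\]
Normalize, approximate by a test function, and apply Lemma \ref{lem:quasi}.
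\end{proof}

\begin{remark}\label{rem:sharp}
A trapped state at scale $1$ satisfies $\|e^{itH}f\|_{L^p_tL^2(r<2)}\ge T^{1/p}/2$, while $\|(1+H)^{\sigma/2}f\|\lesssim\lambda^{\sigma/2}$ for $0\le\sigma\le1$. So the number of derivatives in the Schr\"odinger estimates of Theorems \ref{th:smoo} and \ref{th:str} cannot be lowered. For $m\ge2$ this holds even for $C^1$ profiles. Also $\||D_x|^{1/2}f\|^2<\lambda^{1/4}$, so the half derivative cannot be taken in $x$ alone, as it is in \cite{DR}.
\end{remark}

\section{An improved estimate for regular profiles}\label{sec:smooth}

\begin{theorem}\label{th:smooth}
Let $n\ge3$, $m\ge1$, and let $a$ be a profile of class $C^s$, $3\le s<\infty$. Then on $\Omega_a$
\[
 \|\ip x^{-2}R(z)\ip x^{-2}\|\le C(1+\lambda^+)^{\frac1{s+1}},\qquad z=\lambda+i\epsilon\notin\R .
\]
\end{theorem}

We compare $H$ with an operator whose transverse modes are decoupled. The notation in the proof of Proposition \ref{pr:bragg} is no longer in force. By Theorem \ref{th:res} we may assume that $\lambda$ is large and $|\epsilon|\le1$. Put
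\[
 k=\lambda^{1/4},\qquad\beta=a'/a,\qquad b=\sqrt\beta .
\]
Since $0\le\beta\in C^2$, we have $|\beta'|\lesssim b$, and $b$ is Lipschitz.

Expand in spherical harmonics in $x$ and replace $u$ by $r^{(n-1)/2}a^{m/2}u(r,ay)$. Write $u'=\partial_ru$, $\nabla=\nabla_y$ and $\partial u=(u',\nabla u)$. Then $H$ becomes a direct sum of operators $P$ on $(0,\infty)\times\{|y|<1\}$ with forms
\[
 q(u)=\int|u'-\beta Bu|^2+a^{-2}|\nabla u|^2+cr^{-2}|u|^2,\qquad B=y\cdot\nabla+\tfrac m2,\quad c\ge0 .
\]
By Poincar\'e's inequality $B=B_0\nabla$ with $B_0$ bounded. So the first two terms can be written $\ip{\cA(r)\partial u,\partial u}$, with $\cA$ uniformly positive and of class $C^2$. Moreover
\begin{equation}\label{eq:A}
 -\ip{\cA'\partial u,\partial u}=2\int\beta a^{-2}|\nabla u|^2-\beta\beta'|Bu|^2+\beta'\Re(Bu\,\overline{u'}).
\end{equation}
Let $P_0$ and $q_0$ be defined in the same way with $B=0$. Set
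\[
 \cR=1+\|\ip r^{-2}(P-z)^{-1}\ip r^{-2}\|,\qquad\cN^2=k\cR+\cR^2,
\]
and define $\cR_0$ and $\cN_0$ likewise. If $c\ge k^2$, the angular part of $\nabla_xu$ in \eqref{eq:res} gives $k^2\cR^2\lesssim k^2\cR$, so $\cR\lesssim1$. We therefore assume $c\le k^2$. All constants below are independent of $c$ and $z$.

\subsection*{The decoupled operator}

\begin{lemma}\label{lem:ode}
We have $\cR_0\lesssim\lambda^{1/(s+1)}$, and $\cR_0=o(k)$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Let $L=\lambda^{1/(s+1)}$. The operator $P_0$ is a direct sum of scalar operators $-\partial_r^2+cr^{-2}+\mu a^{-2}$, and only those with $\mu\lesssim\lambda$ have spectrum near $\lambda$. A Herglotz function is outer, hence bounded by the essential supremum of its boundary values. So it suffices to consider real energies $E$ for which the nondecreasing function
\[
 Q=E-\mu a^{-2}-cr^{-2}
\]
has $Q(\infty)\ne0$. Let $f$ have compact support, with $\|\ip rf\|_{L^1}\le1$. Let $u$ be the outgoing or decaying solution of $-u''-Qu=f$, $u(0)=0$. We must show that $U=\sup|u|/\ip r\lesssim L$.

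Let $r_0=\inf\{Q>0\}$. On $(0,r_0)$ we have $|u|''\ge-|f|$. This gives $|u|\le1$ if $r_0=\infty$, and otherwise
\begin{equation}\label{eq:forb}
 |u|\le1+|u(r_0)|,\qquad|u|'\le1+|u'(r_0)|\qquad\text{on }(0,r_0).
\end{equation}
Define $h$ by $h^2Q(r_0+h)=1$, and let $\kappa=\max(L,1/h)$. Let $r_1$ be the first point in $[r_0+h,\infty)$ with $Q(r_1)=\kappa^2$, or $r_1=\infty$ if there is none. We claim that
\begin{equation}\label{eq:GN}
 \sup_{[r_1,r]}Q'+\int_{r_1}^r|Q''|\lesssim\kappa\,Q(r),\qquad r\ge r_1 .
\end{equation}
The total increase of $Q$ on $[r_1-1/\kappa,r]$ is at most $Q(r)$. For the part $-cr^{-2}$ the claim then follows by concavity. For $g=-(\mu a^{-2})'\ge0$, Taylor's formula on an interval $I$ of length $1/\kappa$ gives
\[
 \sup_Ig+\int_I|g'|\lesssim\kappa\int_Ig+\lambda\kappa^{1-s}.
\]
Sum over the $O(\kappa)$ intervals that meet $[1,2]$ and use $\lambda\kappa^{2-s}\le\kappa^3$. This proves \eqref{eq:GN}.

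Summing \eqref{eq:GN} over the dyadic ranges of $Q$ gives $\int_{r_1}^\infty|Q''|Q^{-3/2}+Q'^2Q^{-5/2}\lesssim1$, and also $Q'\lesssim Q^{3/2}$. These are the hypotheses of the Liouville--Green theorem \cite[Chapter 6]{Ol}. It shows that the outgoing solution $v$ with $\Im(v'\overline v)=1$ satisfies $|v|\lesssim Q^{-1/4}$ and $|v'|\lesssim Q^{1/4}$ on $[r_1,\infty)$. Hence $|v|\simeq Q^{-1/4}$, and $v'/v$ has modulus and imaginary part comparable to $\sqrt Q$.

The Wronskian of $u$ and $v$ vanishes at infinity, so $u'=(v'/v)u+O(1)$ on $[r_1,\infty)$. Also $|\Im(u'\overline u)|\le\int|fu|\le U$. Therefore
\[
 |u'|^2+Q|u|^2\lesssim\sqrt Q\,U+1\qquad\text{on }[r_1,\infty],
\]
and the radiation condition gives the same at infinity if $r_1=\infty$. In particular $|u|\lesssim\sqrt U+1$ for $r\ge r_1$.

Since $(|u'|^2+Q|u|^2)'\ge-2|fu'|$, we get $|u'|^2\lesssim\kappa U+1$ on $[r_0,r_1]$. If $\kappa=L$, the second part of \eqref{eq:forb} gives $U^2\lesssim LU+1$. If $\kappa=1/h$, then $r_1=r_0+h$. Integrating from $r_1$ and using the first part of \eqref{eq:forb} gives $U\lesssim\sqrt U+1$. In both cases $U\lesssim L$.

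The second assertion is clear for $s>3$. For $s=3$, uniform continuity of $a'''$ improves the Taylor remainder by a factor $o(1)$. So the proof works, with the same constants, for $L=\delta\lambda^{1/4}$ with any fixed $\delta>0$ and $\lambda$ large.
\end{proof}

\subsection*{A commutator lemma}
Let $D=-i\partial_r$ on $\R$. Fix an even $S\in C_c^\infty(-2,2)$ with $0\le S\le1$ and $S=1$ on $[-1,1]$. A function $\sigma$ is applied to $h$ as the multiplier $\sigma h=\sigma(D/k)h$. Put
\[
 F(p)=k\int_0^{p/k}S^2,\qquad\Lambda=(1+DF(D))^{1/2},\qquad\omega=1+\min(|D|,k)\lesssim\Lambda,
\]
and split $h=h_L+h_H$ with $h_L=S(8D/k)h$.

We need two elementary estimates. At each point, either $b(r)\le2b(r+t)$ or $b(r)\lesssim|t|$. Hence $\|b\,h(\cdot+t)\|\lesssim\|bh\|+|t|\|h(\cdot+t)-h\|$, and so
\begin{equation}\label{eq:shift}
 \ip{kt}^{-2}\|b\,h(\cdot+t)\|+\|b\,\sigma h\|\lesssim\|bh\|+k^{-2}\|\omega h\|,\qquad\sigma\in C_c^\infty .
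\end{equation}
Next, let $W(r)$ be bounded in $C^2$, and let $\sigma\in C_c^\infty$ equal $1$ on $[-\frac12,\frac12]$. Then $[\sigma,W]=O(1/k)$, and $[\sigma,W]h_L$ involves only frequencies of $W$ above $k/4$. Thus
\begin{equation}\label{eq:comm}
 \|[\sigma,W]h\|\lesssim k^{-2}\|\omega h\| .
\end{equation}

Define
\[
 Y(h)=\|\Lambda h\|+k^{-2}\|\omega\partial h\|+k^{-1/2}\|b\nabla h\|,\qquad Z(h)=\|bS\nabla h\| .
\]
Note that $\|\sigma h'\|+k\|h_H\|+k^{-1}\|\partial h_H\|\lesssim Y(h)$ for $\sigma\in C_c^\infty$.

\begin{lemma}\label{lem:comm}
Let $\sigma\in C_c^\infty$ be real and constant on $[-\frac12,\frac12]$, and let $\Theta'=\sigma S$. Then
\[
 \ip{[\cA,ik\Theta]\partial h,\partial\tilde h}
 =-\tfrac12\ip{\cA'\sigma\partial h,S\partial\tilde h}-\tfrac12\ip{\cA'S\partial h,\sigma\partial\tilde h}
 +O(Y\tilde Y+Y\tilde Z+Z\tilde Y),
\]
where $Y,Z$ refer to $h$ and $\tilde Y,\tilde Z$ to $\tilde h$.
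\end{lemma}

\begin{proof}
Let $kp$ and $k\tilde p$ be the frequencies of $h$ and $\tilde h$. The remainder is the form with coefficient $-\cA'$ and bilinear symbol
\[
 \mathfrak m(p,\tilde p)=\frac{\Theta(p)-\Theta(\tilde p)}{p-\tilde p}-\frac{\sigma(p)S(\tilde p)+S(p)\sigma(\tilde p)}2 .
\]
Let $\cM$ be the set of Fourier transforms of measures on $\R^2$ with all moments finite. A form with coefficient $W(r)$ and symbol in $\cM$ is an average, against such a measure, of the integrals $\int W\,h(\cdot+t/k)\,\overline{\tilde h(\cdot+\tilde t/k)}$. A factor $p-\tilde p$ in the symbol replaces $W$ by $iW'/k$. By the fundamental theorem of calculus, an element of $\cM$ vanishing on the diagonal belongs to $(p-\tilde p)\cM$.

The divided difference equals $\int_0^1\Theta'(p_\vartheta)d\vartheta$, where $p_\vartheta=\vartheta p+(1-\vartheta)\tilde p$. So $\mathfrak m\in\cM$. Also $\mathfrak m$ is symmetric and vanishes on the diagonal, and $p=p_\vartheta+(1-\vartheta)(p-\tilde p)$. Hence
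\[
 \mathfrak m\in(p-\tilde p)^j\cM\quad(j=0,1,2),\qquad p\,\mathfrak m\in(p-\tilde p)\cM .
\]
Moreover $\mathfrak m=0$ on $[-\frac12,\frac12]^2$, so $h_L$ and $\tilde h_L$ do not interact. We take the three coefficients in \eqref{eq:A} in turn, using \eqref{eq:shift} for every factor that carries the weight $b$.

For $W=\beta a^{-2}$, the choice $j=2$ bounds the high--high part by $k^{-2}\|\nabla h_H\|\|\nabla\tilde h_H\|\lesssim Y\tilde Y$. The choice $j=1$, with $|W'|\lesssim b$, bounds the low--high part by $(Z+Y)\,k^{-1}\|\nabla\tilde h_H\|$, and the high--low part similarly.

For $W=\beta\beta'$ we have $|W'|\lesssim\beta$, and $j=1$ gives the bound $Y\tilde Y$.

For $W=\beta'$ it suffices, by symmetry, to pair $h'$ with $\nabla\tilde h$. The pair $h_L',\nabla\tilde h_H$ gives $k^{-1}\|h_L'\|\|\nabla\tilde h_H\|$, with $j=1$. The pair $h_H',\nabla\tilde h_H$ gives $\|h_H\|\|\nabla\tilde h_H\|$, since $p\,\mathfrak m\in(p-\tilde p)\cM$. For the pair $h_H',\nabla\tilde h_L$ write $p\,\mathfrak m=\tilde p\,\mathfrak m+(p-\tilde p)\mathfrak m$. The second summand is a finite sum of products of a bounded function of $p$ and a smooth function of $\tilde p$. Since $|W|\lesssim b$, both summands give $O(k\|h_H\|(\tilde Z+\tilde Y))$.
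\end{proof}

\subsection*{A positive commutator estimate}
Let $u=(P-z)^{-1}f$ with $\|\ip r^2f\|=1$. We first record that
\begin{equation}\label{eq:apriori}
\begin{gathered}
 |\epsilon|\|u\|^2\le\cR,\qquad\|\ip r^{-2}\partial u\|\lesssim k^2\cR,\\
 \|u'\|_{L^2(\frac12<r<3)}+\|b\nabla u\|+k^2\|bu\|\lesssim k^{1/2}\cN .
\end{gathered}
\end{equation}
The first line follows by pairing the equation with $u$ and with $\ip r^{-4}u$. The first two terms of the second line are bounded by Lemma \ref{lem:g}, with $g$ a small multiple of $a'$, together with \eqref{eq:res} and \eqref{eq:flux}. For the last term pair the equation with $\beta u$.

The same estimates hold for $P_0$. Indeed, the proofs of Section \ref{sec:res} apply to $-\Delta_x-a^{-2}\Delta_y$ on $\R^n\times\{|y|<1\}$, and they add the term $2\int\psi'\beta a^{-2}|\nabla u|^2$ to $M_R(u)$.

Fix a small $\delta>0$ and a smooth $\gamma(r)\in[0,1]$, equal to $1$ near $\{\beta\le\delta\}$ and to $0$ near $\{\beta\ge2\delta\}$. Put
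\[
 \|h\|_*=Y(h)+Z(h)+k^2\|bSh\| .
\]
By \eqref{eq:comm}, multiplication by a fixed test function of $r$ is bounded in this norm.

\begin{lemma}\label{lem:pos}
For $\chi_1\in C_c^\infty(\frac12,3)$ we have $\|\chi_1\gamma u\|_*\lesssim\cN$. The same holds for $P_0$, with $\cN_0$.
\end{lemma}

\begin{proof}
We may assume $\chi_1=1$ near $[1,2]$. Let $M$ be large. Choose a smooth nondecreasing $\psi$ that vanishes for $r\le\frac14$, equals $e^{Mr}$ on $[\frac12,3]$, and satisfies $\psi\psi'=\chi^2$ with $\chi\in C_c^\infty$. Set $u_1=\gamma u$, $w=\psi u_1$ and $w_1=\chi_1w$. Write $Y,Z$ for $Y(w_1),Z(w_1)$. Only the constants marked $C_M$ depend on $M$. Extend $r^{-2}$ from $r\ge\frac14$ to a smooth nonincreasing function $V_0$ on $\R$, constant for $r\le0$.

By \eqref{eq:apriori}, $\|(P-z)w_1\|\le C_Mk^{1/2}\cN$. Pair $(P-z)w_1$ with $\omega^2w_1$. The commutator $[\omega,\cA]$ is bounded, because $\widehat{\cA'}\in L^1$. We get $\|\omega\partial w_1\|\le Ck^2\|\omega w_1\|+C_Mk^2\cN$. Since $w_1=M^{-1/2}\chi_1\chi u_1$, it follows that
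\begin{equation}\label{eq:Y}
 Y\le CM^{-1/2}\|\Lambda\chi u_1\|+C_M\cN .
\end{equation}

Let $G=iF(D)$. It is skew-adjoint with norm $O(k)$. Its kernel is $K_k(t)/t$, where $K_k(t)=kK_1(kt)$ and $K_1$ is a Schwartz function. Pairing the equation for $w$ with $Gw$ gives
\begin{multline}\label{eq:id}
 \ip{[\cA,G]\partial w,\partial w}+c\ip{[V_0,G]w,w}+2\Re\ip{-u_1'',\psi G\psi u_1}\\
 =2\Re\ip{\psi\gamma f+i\epsilon w+\psi[P,\gamma]u+2\beta\psi'Bu_1,\ Gw}.
\end{multline}
In the first term on the left and in the last two on the right we may replace $w$ by $w_1$. The error is $O(k^{-\infty}\cN^2)$, by the decay of the kernel.

On the right, the first two terms are at most $C_Mk\cR$. The last two are at most $C_Mk^{1/2}\cN\|bGw_1\|$, by \eqref{eq:apriori}. Since $[b,G]$ is bounded, \eqref{eq:shift} applied to the low and high parts of $w_1$ gives $\|bGw_1\|\lesssim k\|bw_1\|+k^{-1}Y$. So the right side of \eqref{eq:id} is at most $C_M\cN(\cN+Y)$.

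On the left, $F$ is a symbol of order $1$, uniformly in $k$. The operators $[-\partial_r^2,\psi G\psi]$ and $4\chi\Lambda^2\chi$ both have Weyl symbol $4\chi^2pF(p)$ modulo order $0$. So the third term is $4\|\Lambda\chi u_1\|^2+O(C_M\cR^2)$.

The second term equals $-c\ip{V_0'Sw,Sw}\ge0$ up to $O(ck^{-2}\|\ip r^{-2}w\|^2)$, by the case $j=2$ in the proof of Lemma \ref{lem:comm}.

For the first term use Lemma \ref{lem:comm} with $\sigma=S$, and \eqref{eq:A}. Where $\beta\le2\delta$ we have $|\beta\beta'|\lesssim\delta^{1/2}\beta$, and elsewhere $S\nabla w_1=O(k^{-\infty}\cR)$. So for small $\delta$ the first term is at least $Z^2/C-CY^2-C_M\cN^2$. Altogether,
\[
 Z^2/C+4\|\Lambda\chi u_1\|^2\le CY^2+C_M\cN(\cN+Y).
\]
For large $M$, this and \eqref{eq:Y} give $Y+Z\lesssim\cN$.

Finally, pair $(P-z)w_1$ with $S\beta Sw_1$. By \eqref{eq:comm} we have $\|bS\cA\partial w_1\|\lesssim\cN$. Hence $k^4\|bSw_1\|^2\lesssim\cN^2+k^2\cN\|bSw_1\|$, which bounds the last part of $\|w_1\|_*$.
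\end{proof}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Let $u$ be as above and $v=(P_0-\overline z)^{-1}g$, with $\|\ip r^2g\|=1$. Let $\chi\in C_c^\infty(\frac12,3)$ equal $1$ near $[1,2]$. Put
\[
 \rho=\chi\gamma,\qquad S_0=S(2D/k),\qquad\cJ=1-\rho(1-S_0)\rho,\qquad\gamma_k(r)=S(k\beta(r)),
\]
so that $|\gamma_k'|\lesssim kb$. By Lemma \ref{lem:pos} and \eqref{eq:shift}, the function $u_2=S_0\rho u$ satisfies
\begin{equation}\label{eq:u2}
 \|u_2'\|+\|b\nabla u_2\|+k\|bu_2'\|+k^2\|bu_2\|\lesssim\cN,
\end{equation}
and $v_2=S_0\rho v$ satisfies the same bound with $\cN_0$. We compute
\[
 I=q(\cJ u,\gamma_k\cJ v)-q_0(\gamma_k\cJ u,\cJ v)
\]
in two ways. We call a term \emph{negligible} if it is $O(k^{-1}\cN\cN_0)$.

First, $I$ is an integral over $\{0<\beta\le2/k\}$, where $\cJ u=u_2$ and $\cJ v=v_2$. With norms in $L^2_y$, the integrand is bounded by a multiple of
\[
 kb\bigl(|u_2'||v_2|+|u_2||v_2'|+\beta|\nabla u_2||v_2|\bigr)
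 +\beta\bigl(|\nabla u_2||v_2'|+|u_2'||\nabla v_2|\bigr)+\frac\beta k|\nabla u_2||\nabla v_2| .
\]
By \eqref{eq:u2}, $I$ is negligible.

Second, the equations for $u$ and $v$ give
\[
 I=\ip{\cJ f,\gamma_k\cJ v}-\ip{\cJ\gamma_k\cJ u,g}
 +\ip{[P,\cJ]u,\gamma_k\cJ v}-\ip{\gamma_k\cJ u,[P_0,\cJ]v}.
\]
We show that the third term is negligible; the fourth is treated in the same way. Let $\phi=\gamma_k\cJ v=(1-\chi^2)v+\chi\gamma_kv_2$. By Lemma \ref{lem:pos}, \eqref{eq:shift}, \eqref{eq:u2} and $\Lambda\le\ip D$, we have $\|\chi_1\phi\|_*\lesssim\cN_0$ for each $\chi_1\in C_c^\infty(\frac12,3)$. Now
\[
 [P,\cJ]=\rho[P,S_0]\rho-[P,\rho](1-S_0)\rho-\rho(1-S_0)[P,\rho].
\]
In the first summand, the contribution of $\cA$ is $O(k^{-1}\|\rho u\|_*\|\rho\phi\|_*)$, by \eqref{eq:A}, \eqref{eq:shift} and Lemma \ref{lem:comm} with $\Theta(p)=S(2p)$. In $c\ip{[V_0,S_0]\rho u,\rho\phi}$ the low--low part vanishes, so \eqref{eq:comm} bounds this term by $ck^{-3}\cN\cN_0$.

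In the other two summands write $[P,\rho]=[P,\gamma]-[\partial_r^2,\chi]$. The support of $\gamma'$ stays at a fixed distance from that of $\phi$, so $[P,\gamma]$ contributes $O(k^{-\infty}\cN\cN_0)$. The contribution of $[\partial_r^2,\chi]$ is negligible because $\ip D(1-S_0)\lesssim k^{-1}\Lambda^2$.

Finally, $\ip{\cJ f,\gamma_k\cJ v}=O(\cR_0)$. By Lemma \ref{lem:pos}, \eqref{eq:apriori} and \eqref{eq:u2},
\[
 \|u-\cJ\gamma_k\cJ u\|\lesssim\|(1-S_0)\rho u\|+\|(1-\gamma^2)u\|+k^{1/2}\|bu_2\|\lesssim k^{-1}\cN .
\]
So $|\ip{u,g}|\lesssim\cR_0+k^{-1}\cN\cN_0$. Take the supremum over $f$ and $g$, and use $\cN_0^2\lesssim k\cR_0$:
\[
 \cR\lesssim\cR_0+(\cR\cR_0)^{1/2}+(\cR_0/k)^{1/2}\cR .
\]
By Lemma \ref{lem:ode} the last term is absorbed for large $\lambda$. Hence $\cR\lesssim\cR_0\lesssim\lambda^{1/(s+1)}$.
\end{proof}

\begin{remark}
For $n=3$, functions radial in $x$ correspond to functions on the half waveguide $\{x>0,\ |y|<a(x)\}\subset\R^{1+m}$, which is a domain of the type studied in \cite{CD2}. Proposition \ref{pr:bragg} with $s=1$ shows that, for $m\ge2$, the bound $C(1+|z|^{1/2})$ of \cite[Theorem 1]{CD2}, whose constant does not depend on the domain, has the optimal order. For a fixed $C^s$ profile with $s\ge3$, and with the weight $\ip x^{-2}$, Theorem \ref{th:smooth} lowers the exponent from $1/2$ to $1/(s+1)$.
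\end{remark}

\end{document}
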